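\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mdr}{\operatorname{mdr}}
\newcommand{\len}{\operatorname{len}}
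\newcommand{\ord}{\operatorname{ord}}
\newcommand{\TA}{\mathcal{T}\langle\cA\rangle}

\title[Generic splitting type for at most sixteen lines]{The generic splitting type for at most sixteen lines:\\ a short proof of the defect bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anghel and Stan proved that the intersection lattice of an arrangement of at most $16$ lines in $\PP^2_\CC$ determines the generic splitting type of its logarithmic bundle. They reduce the problem to critical arrangements, bound the defect of these by a long case analysis supported by computer algebra, and conclude with enumerations of matroids. We replace everything that precedes the enumerations by a short argument that can be checked by hand. Its main step expands the slope of a foliation along a multiple line of its inflection curve and compares it with the slope of a family of straight lines.

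We do not remove the enumerations. For $15$ and $16$ lines our last step quotes them, and one of them belongs to the original proof. For at most $14$ lines no computation is used.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

Let $\cA$ be a set of $d$ distinct lines $H=\{\alpha_H=0\}$ in $\PP^2=\PP^2_\CC$. Put $Q_\cA=\prod\alpha_H\in S=\CC[x,y,z]$, and let $D(\cA)$ be the module of derivations $\theta$ of $S$ such that $\alpha_H$ divides $\theta(\alpha_H)$ for all $H\in\cA$. It contains the Euler derivation $E$, and $D(\cA)/SE$ is the module of sections of a rank-$2$ bundle $\TA$, the \emph{logarithmic bundle}. Write $\mdr(\cA)$ for the least degree of an element of $D(\cA)\setminus SE$. The restriction of $\TA$ to a general line is $\cO(-k)\oplus\cO(k+1-d)$, where
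\[
k=k(\cA)=\min\Bigl\{\mdr(\cA),\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\Bigr\}.
\]

Cook, Harbourne, Migliore and Nagel asked whether the intersection lattice $L(\cA)$ determines $k(\cA)$ \cite[Question~7.12]{CHMN18}. Dimca and Pokora gave a positive answer for $d\le12$ and in part for $d=13$ \cite{DP26}, and Anghel and Stan for $d\le16$ \cite[Theorem~B]{AS16}. The later extensions to $18$ and $20$ lines \cite{AS18,AS20} build on the theorem for $16$ lines. For $21$ lines the answer is negative \cite{C21}.

We give a shorter route to the theorem for $16$ lines. Let $m_p$ be the number of lines through a point $p$, let $r_H$ be the number of intersection points on $H\in\cA$, and put
\[
X=\sum_p\binom{m_p-1}2,\qquad W=\sum_p\binom{m_p-2}2,
\]
with both sums taken over the intersection points. The following is proved here in full, without a computer and without using any result of \cite{AS16}.

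\begin{theoremA}
Suppose that $L(\cA)\cong L(\cB)$, $k(\cA)<k(\cB)$ and $k(\cA)\le6$. Then there are corresponding sub-arrangements $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ with $\mdr(\cA')<\mdr(\cB')$, of one of the following kinds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item they have $13$ lines, $\cB'$ is free with exponents $(6,6)$, and $\cA'$ is not free;
\item they have $15$ lines, $\cB'$ is free with exponents $(7,7)$, and $\cA'$ is not free;
\item they have $15$ lines and are not pencils, $r_H\le7$ for every line, and $X\in\{40,41\}$.
\end{enumerate}
\end{theoremA}

The three cases are excluded by three known results.
\begin{enumerate}[leftmargin=3.5em]
\item[(T13)] Freeness of an arrangement of $13$ lines is determined by its lattice \cite{DIM19}.
\item[(T15)] The same holds for $15$ lines \cite[Main Theorem]{AS15}.
\item[(E)] Consider the simple rank-$3$ matroids on $15$ elements with $X\in\{40,41\}$, $4\le\max m_p\le7$, $3\le r_H\le7$ for all $H$, and $W\ge3X-120$. Exactly six are realizable over $\CC$. For each of these, any two realizations differ by a projectivity and an automorphism of $\CC$ \cite[Theorem~7.2]{AS16}.
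\end{enumerate}

\begin{theoremB}[Anghel--Stan]
If $L(\cA)\cong L(\cB)$ and $\min\{k(\cA),k(\cB)\}\le6$, then $k(\cA)=k(\cB)$. In particular, the lattice determines the generic splitting type for every arrangement of at most $16$ lines.
\end{theoremB}

\subsection*{Strategy}
\emph{Reduction (\S\ref{sec:reduction}).} A counterexample with as few lines as possible has $2s+3$ lines, and one of its members is tangent to a derivation $\theta$ of degree $s$ with isolated zeros. The zero scheme $Z$ of $\theta$ in the logarithmic bundle has length $\nu$, the \emph{defect}. The task is to bound $\nu$.

\emph{The residual (\S\ref{sec:residual}).} The inflection polynomial of $\theta$ equals $Q_\cA R$, where $R$ has degree $s-3$ and lies in $\cI_Z^2$. If $R$ is reduced, this bounds $\nu$ at once. A Jacobian identity shows that a multiple line of $R$ is never invariant.

\emph{Multiple lines (\S\ref{sec:multiple}).} Along a multiple line of $R$, the slope of $\theta$ solves the equation $g_y+gg_x=0$ of a family of straight lines to second or third order. A comparison of pole orders shows that such a line meets $Z$ in length at most one. The computation is the same whatever the number of lines through the point. Together with the Jacobian identity it replaces \cite[Theorem~5.3, \S4.3, \S6 and Appendix~A]{AS16}. Bojanowski's inequality, which is also used there, is replaced by a count of pairs of lines.

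\subsection*{Earlier work}
The framework is that of \cite{AS16}: critical arrangements, the defect, Lemma~\ref{lem:residual} with its proof, and the Chern class argument of \S\ref{sec:proofs} all come from there. The first deletion step in \S\ref{sec:reduction} is the idea of \cite[Lemma~3.4]{DP26}. The inflection polynomial is studied in \cite{Per01}, and it was applied to Terao's conjecture independently in \cite{MSS26}. The identity in Lemma~\ref{lem:invariant} is the known formula for the inflection divisor of a homogeneous foliation \cite{BM18}, and our use of it is close to Abe's bound for the exponents of a multiarrangement \cite{Abe13}.

The closest precedent for \S\S\ref{sec:residual}--\ref{sec:multiple} is the defect bound in degree seven in \cite{AS18}. There, too, multiple linear factors of the residual are shown to be non-invariant, and they are then studied through the Gauss map and local inflection identities. Our contribution is the uniform estimate of Proposition~\ref{prop:multiple} and the resulting short proof in degree at most six.

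\subsection*{Computer assistance}
Theorem A needs none. For at most $14$ lines, Theorem B follows from Theorem A and (T13) alone. For $15$ and $16$ lines it also needs (T15) and (E). Both are outcomes of computer enumerations, which we quote and have not repeated. Statement (T15) is an external input to \cite{AS16} as well, but (E) is part of that paper. \emph{We therefore fall short of a proof for $16$ lines that is independent of \cite{AS16}:} we remove its local computer algebra and most of its case analysis, but not its enumeration.

\subsection*{Conventions}
Derivations are homogeneous, and $\deg\theta=\deg\theta(\alpha)$ for linear forms $\alpha$. A line $\ell=\{\alpha_\ell=0\}$, in $\cA$ or not, is \emph{invariant} if $\alpha_\ell$ divides $\theta(\alpha_\ell)$. We allow $m_p\in\{0,1\}$. When $L(\cA)\cong L(\cB)$, we fix an isomorphism and denote corresponding lines by the same letter.

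%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

\subsection{The logarithmic bundle}
We use the following standard facts. The bundle $\TA(1)$ is the sheaf of vector fields tangent to $\cA$, and
\[
c_1(\TA)=1-d,\qquad c_2(\TA)=\binom{d-1}2-X .
\]
The arrangement is free with exponents $(d_1,d_2)$ if and only if $\TA\cong\cO(-d_1)\oplus\cO(-d_2)$. If $\xi,\zeta$ is a local basis of $\TA(1)$, then $\det(\xi,\zeta)$ is a reduced local equation of $\cA$ \cite{Sai80}.

The formula for $k(\cA)$ can be found in \cite{AD18}; we recall the reason. Let $r=\mdr(\cA)$. A nonzero section of $\TA(r)$ has finitely many zeros, so on a general line $\TA$ is an extension of $\cO(r+1-d)$ by $\cO(-r)$. If $2r<d-1$, this extension splits. Otherwise $\TA$ is semistable, and its generic splitting is balanced by the Grauert--M\"ulich theorem \cite{OSS}.

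A derivation $\theta\in D(\cA)\setminus SE$ of degree $e$ gives a nonzero section of $\TA(e)\subseteq T_{\PP^2}(e-1)$. Let $Z(\theta)$ be its zero scheme as a section of $\TA(e)$. In the chart $z=1$ the section is the vector field
\[
V=A\partial_x+B\partial_y,\qquad A=\theta(x)-x\theta(z),\quad B=\theta(y)-y\theta(z).
\]
If $V=f_1\xi+f_2\zeta$ in a local basis as above, then $Z(\theta)$ has the ideal $(f_1,f_2)$. We call $\theta$ \emph{saturated} if it has finitely many zeros as a section of $T_{\PP^2}(e-1)$. In that case $Z(\theta)$ is finite too.

\subsection{Restriction to a line}
In this subsection $\theta\in D(\cA)\setminus SE$ has degree $e$.

\begin{lemma}\label{lem:tangent}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\theta$ is saturated, then $r_H\le e+1$ for all $H\in\cA$.
\item If $e=\mdr(\cA)$ and $\theta$ is not saturated, then $\mdr(\cA\setminus H)\le e-1$ for some $H\in\cA$.
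\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $H$, the derivation induces a nonzero section of $T_H(e-1)\cong\cO_H(e+1)$. At an intersection point it is tangent to two different lines, so it vanishes.

(b) Suppose that $\theta$ vanishes in $T_{\PP^2}(e-1)$ along an irreducible curve $\{h=0\}$. Divide the section by $h$ and lift the quotient through the Euler sequence. This gives a derivation $\theta'\notin SE$ of degree less than $e$, tangent to every line of $\cA$ other than $\{h=0\}$. Since $e=\mdr(\cA)$, the curve $\{h=0\}$ must be a line $H\in\cA$.
\end{proof}

For a line $\ell\notin\cA$ put $n_\ell=\theta(\alpha_\ell)|_\ell$. This is a binary form of degree $e$, and it is zero exactly when $\ell$ is invariant.

\begin{lemma}\label{lem:normal}
Let $\ell\notin\cA$ be a line that is not invariant, and let $\iota_p$ be the length of $Z(\theta)\cap\ell$ at a point $p\in\ell$. Then
\[
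\ord_pn_\ell\ \ge\ \iota_p+\max\{m_p-1,0\}.
\]
In particular, if $\ell$ meets the lines of $\cA$ in $r$ points, then $d-r\le e$.
\end{lemma}
\begin{proof}
Take affine coordinates centred at $p$ with $\ell=\{y=0\}$, so that $n_\ell=V(y)|_\ell$. If $Y$ is a germ of a vector field tangent to $\cA$, then $xY(y)-yY(x)$ vanishes on the $m_p$ lines through $p$, so the product of their equations divides it. Setting $y=0$ gives $\ord_pY(y)|_\ell\ge m_p-1$. Apply this to $\xi$ and $\zeta$ in $V(y)=f_1\xi(y)+f_2\zeta(y)$, and note that $\iota_p=\min_i\ord_pf_i|_\ell$. The last assertion follows by summing over $p$.
\end{proof}

%======================================================================
\section{Reduction to critical arrangements}\label{sec:reduction}
%======================================================================

\begin{definition}
Let $s\ge1$. An arrangement $\cA$ of $2s+3$ lines, not a pencil, is \emph{critical} if $D(\cA)$ contains a saturated derivation $\theta$ of degree $s$. Its \emph{defect} is
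\begin{equation}\label{eq:defect}
\nu=\len Z(\theta)=c_2(\TA(s))=c_2(\TA)-s(s+2).
\end{equation}
\end{definition}

A critical arrangement satisfies
\begin{equation}\label{eq:bounds}
r_H\le s+1\quad\text{for all }H,\qquad m_p\le s+1\quad\text{for all }p .
\end{equation}
The first bound is Lemma~\ref{lem:tangent}(a). The second follows from it, because a line of $\cA$ that misses $p$ has at least $m_p$ intersection points.

\begin{proposition}\label{prop:reduction}
Suppose that $L(\cA)\cong L(\cB)$ and $k(\cA)<k(\cB)$. Then for some $s\le k(\cA)$ there are corresponding sub-arrangements $\cA',\cB'$ of $2s+3$ lines such that $\cA'$ is critical and $\mdr(\cA')=s<\mdr(\cB')$.
\end{proposition}
\begin{proof}
Call a pair $(\cA',\cB')$ of corresponding sub-arrangements \emph{discordant} if
\[
\mdr(\cA')<\mdr(\cB')\qquad\text{and}\qquad 2\mdr(\cA')+3\le|\cA'| .
\]
The hypothesis says that $(\cA,\cB)$ is discordant and $k(\cA)=\mdr(\cA)$. Choose a discordant pair $(\cA',\cB')$ with the least number $d'$ of lines. Put $s=\mdr(\cA')\le k(\cA)$, and take $\theta\in D(\cA')\setminus SE$ of degree $s$. An arrangement has $\mdr=0$ exactly when it is a pencil, and this is a property of the lattice. Hence $s\ge1$ and $\cA'$ is not a pencil.

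Suppose that $\theta$ is not saturated. By Lemma~\ref{lem:tangent}(b), $\mdr(\cA'\setminus H)\le s-1$ for some $H$. Multiplication by the equation of $H$ shows that $\mdr(\cB'\setminus H)\ge\mdr(\cB')-1\ge s$. So deleting $H$ leaves a discordant pair, against minimality. Therefore $\theta$ is saturated, and $r_H\le s+1$ for all $H$, in both arrangements.

Suppose that $d'\ge2s+4$, and delete any line $H$. The resulting pair satisfies the second condition above but is not discordant, so $\mdr(\cB'\setminus H)\le\mdr(\cA'\setminus H)\le s$. Since $d'-1-r_H>s$, Lemma~\ref{lem:normal} shows that a minimal derivation of $\cB'\setminus H$ leaves $H$ invariant. Then $\mdr(\cB')\le s$, which is false. Hence $d'=2s+3$.
\end{proof}

%======================================================================
\section{The inflection polynomial and its residual}\label{sec:residual}
%======================================================================

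In this section and the next, $\cA$ is critical, $\theta\in D(\cA)$ is saturated of degree $s$, and $Z=Z(\theta)$. The \emph{inflection polynomial} is the form of degree $3s$
\[
F=\det\begin{pmatrix}x&y&z\\ \theta(x)&\theta(y)&\theta(z)\\ \theta^2(x)&\theta^2(y)&\theta^2(z)\end{pmatrix}.
\]
Replacing $\theta$ by $\theta+hE$, with $h$ a homogeneous rational function of degree $s-1$, adds to each row a combination of the rows above it, so it does not change $F$. Taking $h=-\theta(z)/z$ gives
\begin{equation}\label{eq:affine}
F(x,y,1)=A\,V(B)-B\,V(A).
\end{equation}

\begin{lemma}\label{lem:invariant}
Every invariant line divides $F$ exactly once. In particular $F\ne0$.
\end{lemma}
\begin{proof}
Let the line be $\{z=0\}$. Now $\theta(z)/z$ is a polynomial, so we may assume that $\theta=a\partial_x+b\partial_y$ with $a,b\in S$. Then $F=z\bigl(a\theta(b)-b\theta(a)\bigr)$. Let $v=(a_0,b_0)$ be the restriction of $(a,b)$ to $z=0$, let $J$ be its Jacobian matrix, and put $w=(x,y)$. Euler's formula gives $sv=Jw$, so
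\[
(F/z)|_{z=0}=\det(v,Jv)=\tfrac1s\det(Jw,Jv)=\tfrac1s\,(xb_0-ya_0)\det J .
\]
The factor $xb_0-ya_0$ is nonzero, since otherwise $\theta$ would vanish along the line.

Suppose that $\det J=0$. Two binary forms of the same degree with zero Jacobian are linearly dependent, so after a linear change of $x,y$ we have $a_0=0$ and $b_0\ne0$. Each line of $\cA$ that misses $q=(0{:}1{:}0)$ has an equation $y-\lambda x-\mu z$, and this equation divides $\theta(y-\lambda x-\mu z)=b-\lambda a$. If $n$ of these lines have the same $\lambda$, it follows that $(y-\lambda x)^n$ divides $b_0$. So at most $\deg b_0=s$ lines of $\cA$ miss $q$. Then $m_q\ge s+3$, which contradicts \eqref{eq:bounds}.
\end{proof}

Thus $s\ge3$, and $F=Q_\cA R$ for a nonzero form $R$ of degree $s-3$, the \emph{residual}.

\begin{lemma}[cf.\ {\cite[Theorem~4.3]{AS16}}]\label{lem:residual}
$R\in H^0(\cI_Z^2(s-3))$. In particular, the partial derivatives of $R$ vanish on the scheme $Z$.
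\end{lemma}
\begin{proof}
For a vector field $Y$ in an affine chart, let $\nabla_VY$ be the field obtained by applying $V$ to both components of $Y$. For an affine function $\alpha$ we have $(\nabla_VY)(\alpha)=V(Y(\alpha))$. Hence $\nabla_VY$ is tangent to $\cA$ whenever $Y$ is.

Write $V=f_1\xi+f_2\zeta$ locally and put $I=(f_1,f_2)$. Since $V$ maps every function into $I$, both coordinates of
\[
\nabla_VV=V(f_1)\xi+V(f_2)\zeta+f_1\nabla_V\xi+f_2\nabla_V\zeta
\]
in the basis $\xi,\zeta$ lie in $I$. By \eqref{eq:affine}, $F=\det(V,\nabla_VV)\in I^2\det(\xi,\zeta)=I^2Q_\cA$.
\end{proof}

%======================================================================
\section{Multiple lines of the residual, and the defect bound}\label{sec:multiple}
%======================================================================

\begin{proposition}\label{prop:multiple}
Let $s\le6$, and let $\ell$ be a line whose square divides $R$. Then $\len(Z\cap\ell)\le1$.
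\end{proposition}
\begin{proof}
Let $j\in\{2,3\}$ be the multiplicity of $\ell$ in $R$. By Lemma~\ref{lem:invariant}, $\ell$ is not invariant; in particular $\ell\notin\cA$.

Fix $p\in Z\cap\ell$. Choose affine coordinates centred at $p$ such that $\ell=\{y=0\}$ and, if $m_p\ge1$, such that $\{x=0\}\in\cA$. For a series in $y$, the subscript $i$ will denote the coefficient of $y^i$, and $\ord$ will denote the order at $x=0$. Thus $B_0=n_\ell\ne0$. Put
\[
N=\ord B_0,\qquad m=m_p,\qquad \iota=\iota_p\ge1 .
\]
By Lemma~\ref{lem:normal},
\begin{equation}\label{eq:budget}
1\le N\le6,\qquad m\le N+1-\iota .
\end{equation}

Let $G=A/B\in\CC((x))[[y]]$. Formula \eqref{eq:affine} becomes
\[
F=-B^2\,V(G)=-B^3(G_y+GG_x).
\]
Let $g=\sum g_iy^i$ be the formal solution of $g_y+gg_x=0$ with $g_0=G_0=A_0/B_0$. It is given by the recursion
\begin{equation}\label{eq:recursion}
(i+1)\,g_{i+1}=-\sum_{h=0}^i g_h\,g_{i-h}' .
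\end{equation}
Since $y^j$ divides $F$, the $G_i$ satisfy the same recursion for $i<j$. So $G\equiv g\pmod{y^{j+1}}$, and the coefficient of $y^j$ in $G_y+GG_x$ is $(j+1)(G_{j+1}-g_{j+1})$. In terms of $\Delta=A-gB=B(G-g)$, this says that
\[
\Delta_0=\dots=\Delta_j=0,\qquad F_j=-(j+1)B_0^2\,\Delta_{j+1}.
\]
On the other hand, $F_j$ is the restriction to $\ell$ of $Q_\cA\cdot(R/y^j)$. The first factor has order $m$, and the second is nonzero of degree at most $3-j$. Therefore
\begin{equation}\label{eq:order}
2N+\ord\Delta_{j+1}\le m+3-j .
\end{equation}

\emph{Step 1: $g_0$ has a pole at $x=0$.} Otherwise all $g_i$, and hence all $\Delta_i$, are regular. Then \eqref{eq:order} and \eqref{eq:budget} give $2N\le m+1\le N+1$, so $N=m=1$. Now $x\partial_x,\partial_y$ is a local basis of the fields tangent to $\cA$. Since $p\in Z$, we have $A=xf_1$ with $f_1(p)=0$. Hence $\ord A_0\ge2$ and $g_0(0)=0$. By \eqref{eq:recursion} all $g_i$ vanish at $0$, and so do all $A_i$. Thus $\ord\Delta_{j+1}\ge1$, and \eqref{eq:order} gives $3\le2$.

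\smallskip
\emph{Step 2: leading coefficients.} Let $u\ge1$ be the order of the pole. After rescaling $y$ we have $g_0=x^{-u}+\cdots$, where dots stand for terms of higher order in $x$. By \eqref{eq:recursion}, $g_i=\kappa_i\,x^{-u-i(u+1)}+\cdots$ with
\[
\kappa_0=1,\qquad \kappa_1=u,\qquad \kappa_2=\tfrac12u(3u+1),\qquad \kappa_3=\tfrac13u(2u+1)(4u+1).
\]
Put
\[
\sigma=\min_i\bigl(\ord B_i+i(u+1)\bigr)\le N,
\]
and let $\beta_i$ be the coefficient of $x^{\sigma-i(u+1)}$ in the polynomial $B_i$. The $\beta_i$ are not all zero, $\beta_i=0$ when $i(u+1)>\sigma$, and $\beta_0\ne0$ exactly when $\sigma=N$. We get
\[
(gB)_i=\gamma_i\,x^{e_i}+\cdots,\qquad \gamma_i=\sum_{h=0}^i\kappa_h\beta_{i-h},\qquad e_i=\sigma-u-i(u+1).
\]
For $i\le j$ the left side is the polynomial $A_i$, so
\begin{equation}\label{eq:vanish}
\gamma_i=0\qquad\text{whenever }i\le j\text{ and }e_i<0 .
\end{equation}
Since $\sigma\le6$, we have $e_i<0$ for all $i\ge3$. In particular $\ord\Delta_{j+1}\ge e_{j+1}$, and \eqref{eq:order} yields
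\begin{equation}\label{eq:main}
2N+\sigma\le m+(j+2)u+4 .
\end{equation}

\emph{Step 3: $\sigma\ge2u+2$.} Suppose that $\sigma\le2u+1$. Then $\beta_i=0$ for $i\ge2$, and $e_2<0$, so $\gamma_2=u\beta_1+\kappa_2\beta_0=0$. Hence
\[
\beta_0\ne0,\qquad \beta_1=-\tfrac12(3u+1)\beta_0,\qquad \gamma_1=-\tfrac12(u+1)\beta_0\ne0 .
\]
By \eqref{eq:vanish}, $e_1\ge0$. So $N=\sigma=2u+1$ and $A_1(0)=\gamma_1$. Moreover $\ord A_0=u+1\ge2$, $\ord B_0\ge3$ and $\ord B_1\ge u\ge1$. The linear part of $V$ is therefore $\gamma_1y\partial_x$, whose only eigenline is $\ell$. Every line of $\cA$ through $p$ would be an eigenline, so $m=0$. Now \eqref{eq:main} reads $(4-j)u\le1$, which forces $j=3$ and $u=1$. But then $\gamma_3=2\beta_1+5\beta_0=\beta_0\ne0$, against \eqref{eq:vanish}.

\smallskip
\emph{Step 4: conclusion.} By Step 3, $n_\ell$ vanishes to order $N\ge4$ at every point of $Z\cap\ell$. As $\deg n_\ell\le6$, there is no such point other than $p$. It remains to exclude $\iota\ge2$.

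If $\iota\ge2$, then $m\le N-1$, and \eqref{eq:main} gives
\[
4u+4\le N+\sigma\le(j+2)u+3 .
\]
Hence $j=3$. Since $2u+2\le\sigma\le N\le6$, either $u=1$ and $N=\sigma=4$, or $u=2$ and $N=\sigma=6$. In both cases $N=\sigma=2u+2$, so $\beta_0\ne0$ and $\beta_3=0$, and \eqref{eq:main} gives $m\ge u+2\ge3$. Furthermore
\[
\ord A_0\ge3,\quad A_1=\gamma_1x+\cdots,\quad \ord B_0\ge4,\quad \ord B_1\ge2,\quad B_2(0)=\beta_2 .
\]
So the quadratic part of $V$ is $yY$, where $Y=(\gamma_1x+A_2(0)y)\partial_x+\beta_2\,y\partial_y$. Each homogeneous part of $V$ is tangent to the lines of $\cA$ through $p$, and these differ from $\ell$. The linear field $Y$ thus has at least three eigenlines. It is therefore scalar, and $\beta_2=\gamma_1=\beta_1+u\beta_0$.

As $e_2=-u<0$, we also have $\gamma_2=\beta_2+u\beta_1+\kappa_2\beta_0=0$. These two equations give $\beta_1=-\frac32u\beta_0$ and $\beta_2=-\frac12u\beta_0$. Then
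\[
\gamma_3=u\beta_2+\kappa_2\beta_1+\kappa_3\beta_0=
\begin{cases}
(-\frac12-3+5)\,\beta_0&\text{if }u=1,\\[2pt]
(-2-21+30)\,\beta_0&\text{if }u=2.
\end{cases}
\]
This is nonzero, which contradicts \eqref{eq:vanish}.
\end{proof}

\begin{theorem}[defect bound]\label{thm:defect}
A critical arrangement of $2s+3$ lines has $\nu=0$ if $s\le4$, $\nu\le1$ if $s=5$, and $\nu\le3$ if $s=6$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:residual}, $Z$ lies in the scheme $\Sigma$ defined by $R$ and its partial derivatives. If $s\le4$, then $\deg R\le1$ and $\Sigma$ is empty. So let $s\in\{5,6\}$.

\emph{$R$ is reduced.} For a conic, $\len\Sigma\le1$. A singular reduced cubic has one, two or three nodes, or a cusp, or a tacnode, or it consists of three concurrent lines. In all cases but the last, $\len\Sigma\le3$. In the last case $\Sigma$ has length $4$, and its ideal lies in $\mm_p^2$, where $p$ is the triple point. Then $Z\ne\Sigma$, because $R\in\cI_Z^2$ and $R\notin\mm_p^4$.

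\emph{$R$ is not reduced.} In suitable coordinates $R$ is $y^2$, $xy^2$ or $y^3$. Put $\ell=\{y=0\}$; by Proposition~\ref{prop:multiple}, $\len(Z\cap\ell)\le1$. If $R=y^2$, then $Z\subseteq\ell$ and $\nu\le1$. In the other two cases $y^2$ vanishes on $Z$. So the ideal of $Z\cap\ell$ in $\cO_Z$ is a cyclic $\cO_{Z\cap\ell}$-module, and $\nu\le2\len(Z\cap\ell)\le2$.
\end{proof}

%======================================================================
\section{The proofs of Theorems A and B}\label{sec:proofs}
%======================================================================

\begin{proof}[Proof of Theorem A]
Take $\cA'$, $\cB'$ and $s\le6$ as in Proposition~\ref{prop:reduction}, and let $\nu$ be the defect of $\cA'$. The two logarithmic bundles have the same Chern classes. By \eqref{eq:defect}, the bundle $\cE=\mathcal T\langle\cB'\rangle(s+1)$ has $c_1=0$ and $c_2=\nu-1$. Also $H^0(\cE(-1))=0$, because $\mdr(\cB')>s$.

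Suppose that $\nu\le1$. Then $\chi(\cE)=3-\nu>0$ and $h^2(\cE)=h^0(\cE(-3))=0$, so $\cE$ has a nonzero section. It vanishes on no curve, so its zero scheme has length $\nu-1$. Hence $\nu=1$, and $\cE$ is an extension of $\cO$ by $\cO$, which splits. Thus $\cB'$ is free with exponents $(s+1,s+1)$. If $\cA'$ were free, the Chern classes would force the same exponents, whereas $\mdr(\cA')=s$. Since $\nu=1$, Theorem~\ref{thm:defect} gives $s\in\{5,6\}$. This is case (i) or (ii).

Suppose that $\nu\ge2$. By Theorem~\ref{thm:defect}, $s=6$ and $\nu\in\{2,3\}$. Formula \eqref{eq:defect} gives $\nu=43-X$, and \eqref{eq:bounds} gives $r_H\le7$. This is case (iii).
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $k(\cA)<k(\cB)$ and $k(\cA)\le6$, and apply Theorem A. Case (i) contradicts (T13), and case (ii) contradicts (T15).

In case (iii) we check the hypotheses of (E). As in \eqref{eq:bounds}, all $m_p\le7$. Since $\sum_{p\in H}(m_p-1)=14$, every $r_H\ge3$. For $m\ge3$ we have $\binom m2=3\binom{m-1}2-3\binom{m-2}2+\binom{m-3}2$. Counting pairs of lines, as is done for $17$ lines in \cite{AS18}, we obtain
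\[
105\ \ge\sum_{m_p\ge3}\binom{m_p}2\ \ge\ 3X-3W .
\]
So $W\ge X-35\ge5$. Hence $W\ge3X-120$, and some $m_p\ge4$. By (E), $\cA'$ and $\cB'$ differ by a projectivity and an automorphism of $\CC$. Both preserve $\mdr$, so this contradicts $\mdr(\cA')<\mdr(\cB')$.

Finally, if $d\le16$, then $k\le7$ for both arrangements. So if the two values of $k$ differed, the smaller would be at most $6$.
\end{proof}

%======================================================================
\section{Remarks and questions}
%======================================================================

\begin{remark}
In \cite{AS16}, an arrangement of $2s+3$ lines, not a pencil, is called critical if $\mdr=s$ and all $r_H\le s+1$. Such an arrangement is critical in our sense. Otherwise Lemma~\ref{lem:tangent}(b) would give a derivation of degree less than $s$ for some $\cA\setminus H$. As $2s+2-r_H>s$, it would leave $H$ invariant by Lemma~\ref{lem:normal}, against $\mdr=s$. So Theorem~\ref{thm:defect} contains \cite[Theorems~5.3 and~6.1]{AS16}.
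\end{remark}

Statement (E) enters only for critical arrangements with $s=6$ and $\nu\in\{2,3\}$. For these, let $\ell$ be the line spanned by a subscheme of $Z$ of length $2$. By Lemma~\ref{lem:residual} the cubic $R$ has at least four zeros on $\ell$, counted with multiplicity, so it contains $\ell$. By Lemma~\ref{lem:invariant}, $\ell\notin\cA$. We have not been able to turn this into a classification.

\begin{question}
Can the critical arrangements of $15$ lines with $\nu\ge2$ be classified by hand, starting from this linear factor of the residual?
\end{question}

A positive answer would leave (T15) as the only computer-assisted input to Theorem B.

\end{document}
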